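\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb, amsfonts, paralist}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newenvironment{enumeratei} {\begin{enumerate}[\upshape (i)]} {\end{enumerate}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}
\pagestyle{plain}

\title{Separating Invariants Cannot Be Computed\\{\tiny Additive Group Actions, Linear Representations and Nonreductive Groups}}
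\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in characteristic zero no algorithm computes finite separating sets of invariants for nonreductive groups, even for additive group actions on a fixed affine space.
\end{abstract}
\maketitle

\vspace{-0.2in}
{\parskip=12pt

\section{Introduction}

One of the main uses of the invariants of a linear algebraic group $G$ on an affine variety $X$ is to tell orbits apart. A set of invariants is called \emph{separating} if it does this as well as the entire ring $k[X]^G$. That ring need not be finitely generated (\cite{nagata}), but Derksen and Kemper observed that it always contains a finite separating set (\cite[Thm. 2.3.15]{dk_book}). Their argument rests on the Hilbert basis theorem and gives no way of finding such a set. For reductive groups there are algorithms, due to Derksen in characteristic zero (\cite{derksen_algorithm}) and to Kemper in general (\cite{kemper_reductive}). The problem of making the theorem constructive for all groups has remained open (see \cite{kemper_separating} and the survey \cite{kamke_kemper}). Explicit separating sets have been found for linear actions of $\GG_a$ (\cite{elmer_kohls}, \cite{des}) and for several counterexamples to Hilbert's fourteenth problem (\cite{dufresne_kohls}, \cite{dufresne}). Our aim here is to settle the problem in the negative.

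Section \ref{section-dictionary} collects what we need about derivations, separating sets and computability. In Section \ref{section-lifting}, we embed certain nonreduced $\GG_a$-schemes in affine spaces in such a way that their invariants extend. In Section \ref{section-diophantine}, we write down one such scheme for each Diophantine equation, and obtain:

\begin{thm} \label{theorem-pencil}
Let $Q \in \ZZ[\nu_1, \ldots, \nu_m]$. There exist an integer $N$, a point $p \in \ZZ^N$ and derivations $D', D''$ of $\ZZ[x_1, \ldots, x_N]$ such that the following hold for every $\lambda \in k$:
\begin{enumeratei}
\item $D_\lambda = D' + \lambda D''$ is triangular and quadratic, and the corresponding action of $\GG_a$ on $\bA^N$ fixes $0$ and $p$;
\item some invariant separates $p$ from $0$ if and only if $Q(\nu) = \lambda$ for some $\nu \in \NN^m$; and
\item in that case, the least degree of such an invariant is $1 + \min \{ |\nu| : \nu \in \NN^m, \ Q(\nu) = \lambda \}$.
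\end{enumeratei}
\end{thm}
\noindent The equation enters through the differential operator $Q(t_1 \partial_1, \ldots, t_m \partial_m) - \lambda$. This device is familiar from undecidability results for partial differential equations (see \cite{adler}, \cite{denef_lipshitz} and \cite{abramov_petkovsek}). What is new is the passage from a differential equation to a group action on affine space.

Together with the unsolvability of Hilbert's tenth problem, this gives our main result:

\begin{thm} \label{theorem-main}
There exist an integer $N$ and a pencil $D_n = D' + nD''$, $n \in \NN$, of triangular quadratic derivations of $\ZZ[x_1, \ldots, x_N]$ such that, for the corresponding actions of $\GG_a$ on $\bA^N$:
\begin{enumeratei}
\item no algorithm, given $n$, computes a finite separating set;
\item no algorithm, given $n$ and a finite set of invariants, decides whether the set is separating; and
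\item no computable function of $n$ bounds the separating degree.
\end{enumeratei}
\end{thm}
\noindent In fact, computing separating sets is exactly as hard as the halting problem (see Remark \ref{remark-main}). By contrast, for these same actions an algorithm of Derksen and Kemper (\cite{dk_arbitrary}) does produce a quasi-affine variety whose ring of functions is the ring of invariants.

Section \ref{section-linear} removes the nonlinearity, at the cost of enlarging the group:

\begin{thm} \label{theorem-linear}
There exist a unipotent group $U$, a finite dimensional vector space $V$ and a computable sequence of representations $\rho_n: U \to \operatorname{GL}(V)$ for which statements {\upshape (i)--(iii)} of Theorem \ref{theorem-main} hold.
\end{thm}
\noindent Here $U$ cannot be $\GG_a$, since the invariants of a linear action of $\GG_a$ are finitely generated by Weitzenb\"ock's theorem, and can then be computed (\cite{essen}).

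Finally, in Section \ref{section-nonreductive} we use affine cosets to determine all the groups for which an algorithm exists:

\begin{thm} \label{theorem-groups}
For a linear algebraic group $G$ over $\overline{\QQ}$, the following are equivalent:
\begin{enumeratei}
\item $G$ is reductive;
\item some algorithm computes a finite separating set for every affine $G$-variety;
\item some algorithm computes a finite separating set for every smooth affine $G$-variety; and
\item some algorithm decides whether two given points of a given smooth affine $G$-variety are separated by an invariant.
\end{enumeratei}
\end{thm}
\noindent This parallels Popov's theorem (\cite{popov}) that only reductive groups have finitely generated invariants on all affine varieties. Passing from generators to separating sets restores finiteness for every group, but the class of groups for which the finiteness is effective does not grow.

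\begin{remark}
Our construction uses characteristic zero in an essential way (see Remark \ref{remark-char-p}). We do not settle the corresponding question over $\overline{\mathbb{F}}_p$.
\end{remark}

\subsection*{Notation}
Throughout, $k$ is an algebraically closed field of characteristic zero. In statements about algorithms, $k = \overline{\QQ}$, and groups, varieties and actions are given by polynomials. Varieties are reduced but may be reducible, and reductive groups may be disconnected.

We write $\NN = \{0, 1, 2, \ldots\}$. For $\alpha, \nu \in \NN^m$ we put $|\nu| = \sum_i \nu_i$ and $\nu^\alpha = \prod_i \nu_i^{\alpha_i}$, with $0^0 = 1$, and $\epsilon_i \in \NN^m$ denotes the $i$th standard basis vector. The symbol $[i = j]$ stands for $1$ if $i = j$ and for $0$ otherwise.

\section{Actions of $\GG_a$ vs. derivations} \label{section-dictionary}

Let $R$ be a finitely generated $k$-algebra. Actions of $\GG_a$ on $X = \Spec R$ correspond to locally nilpotent $k$-derivations $D$ of $R$, with $s \in \GG_a$ acting on functions by $\exp(sD)$. We will move freely between the two columns below:

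\begin{center}
\begin{tabular}{c|c}
{\bf Action of $\GG_a$ on $X$} & {\bf Derivation $D$ of $R$} \\
\hline
ring of invariants & $R^D = \ker D$ \\
stable closed subscheme & ideal $I$ with $D(I) \subseteq I$ \\
fixed point & common zero of $D(R)$ \\
linear action on $\bA^N$ & each $Dx_i$ is a linear form
\end{tabular}
\end{center}

A derivation $D$ of $k[x_1, \ldots, x_N]$ is \emph{triangular} if $Dx_i \in k[x_1, \ldots, x_{i-1}]$ for all $i$, and \emph{quadratic} if each $Dx_i$ has degree at most two. Triangular derivations are locally nilpotent.

\subsection*{Separating sets}

\begin{defn} (\cite[Section 2.3]{dk_book})
Let a linear algebraic group $G$ act on an affine variety $X$. A function $f$ \emph{separates} two points $p, p' \in X(k)$ if $f(p) \neq f(p')$. A subset $\Sigma \subseteq k[X]^G$ is \emph{separating} if any two points that are separated by an invariant are separated by an element of $\Sigma$. When $X = \bA^N$, the \emph{separating degree} is the least $b$ such that the invariants of degree at most $b$ form a separating set.
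\end{defn}

Given a closed embedding $X \subseteq \bA^N$ and an integer $b$, invariance of a polynomial of degree at most $b$ on $X$ is an explicit linear condition on its coefficients. One can therefore compute a basis $\Sigma_b$ of the space of invariants represented by such polynomials. Since a finite separating set exists, $\Sigma_b$ is separating for all large $b$.

\begin{lem} \label{lemma-reduction}
Consider a computable sequence, indexed by $n \in \NN$, of actions of a linear algebraic group on $\bA^N$. Let $p, p' \in \bA^N(k)$, and suppose the set of $n$ for which an invariant of the $n$th action separates $p$ and $p'$ is undecidable. Then statements {\upshape (i)--(iii)} of Theorem \ref{theorem-main} hold for this sequence.
\end{lem}

\begin{proof}
Evaluating a finite separating set at $p$ and $p'$ decides whether they are separated, which proves (i). An algorithm as in (ii), applied to $\Sigma_0, \Sigma_1, \ldots$ in turn, would find a finite separating set. A computable bound $b(n)$ as in (iii) would provide the finite separating set $\Sigma_{b(n)}$. Both contradict (i).
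\end{proof}

The problem is no harder than the halting problem:

\begin{prop} \label{proposition-oracle}
With an oracle for the halting problem, one can compute a finite separating set for any action of a linear algebraic group on an affine variety.
\end{prop}

\begin{proof}
Let $J_b \subseteq k[X] \otimes k[X]$ be the ideal generated by the elements $f \otimes 1 - 1 \otimes f$ with $f \in \Sigma_b$. By the Nullstellensatz, $\Sigma_b$ fails to be separating if and only if $J_c \not\subseteq \sqrt{J_b}$ for some $c$. For each $c$ this can be tested with Gr\"obner bases, and the oracle tells us whether the search for such a $c$ terminates. We return $\Sigma_b$ for the first $b$ for which it does not.
\end{proof}

\subsection*{Diophantine sets}

We will use the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{matiyasevich}, \cite{davis}) in the following form:

\begin{thm} \label{theorem-dprm}
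For every recursively enumerable set $K \subseteq \NN$, there exist $m$ and $Q \in \ZZ[\nu_1, \ldots, \nu_m]$ such that $K = Q(\NN^m) \cap \NN$.
\end{thm}

\begin{remark}
The usual statement provides an integer polynomial $P$ such that $n \in K$ if and only if $P(n, \nu_2, \ldots, \nu_m) = 0$ has a solution in natural numbers. Following Putnam (\cite{putnam}), one takes $Q = (\nu_1 + 1)(1 - P(\nu_1, \ldots, \nu_m)^2) - 1$.
\end{remark}

\section{Lifting invariants} \label{section-lifting}

Let $A$ be a polynomial ring, $M$ a finitely generated $A$-module and $\delta: A \to M$ a derivation. Then $(f, \mu) \mapsto (0, \delta f)$ is a locally nilpotent derivation of the square-zero extension $A \oplus M$. Since $M$ may have torsion, $\ker \delta$ can be much more irregular than the kernel of a derivation of a domain. We show in this section that, when the data are linear, $\ker \delta$ is nevertheless the image of the ring of invariants of an action on affine space.

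\subsection*{The construction}

Fix finite dimensional vector spaces $L_0$ and $L_1$, a linear map $d: L_0 \to L_1$ and a subspace $F_1 \subseteq L_0 \otimes L_1$. Put
$$A = \Sym L_0, \qquad M = (A \otimes L_1) / A F_1,$$
and let $\delta: A \to M$ be the derivation induced by $d$. Its kernel is a graded subalgebra of $A$.

Let $S = \Sym(L_0 \oplus L_1)$, and extend $d$ to a derivation of $S$ with $d(L_1) = 0$. We regard
$$F = F_1 \oplus F_2, \qquad F_2 = \Sym^2 L_1,$$
as a space of quadratic forms in $S$. Then $d(F_1) \subseteq F_2$ and $d(F_2) = 0$, and $S/(F) = A \oplus M$.

We now adjoin five copies of $F$ as new variables, by setting
$$R = S \otimes \Sym(F^{\oplus 5}).$$
For $\varphi \in F$ and $1 \le j \le 5$, let $y_j(\varphi) \in R$ be the element $\varphi$ of the $j$th copy, and let $y_0(\varphi) = \varphi \in S$. Define a derivation $D$ of $R$ by
\begin{equation} \label{equation-D}
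D|_S = d, \qquad D y_j(\varphi) = y_j(d \varphi) + y_{j-1}(\varphi) \quad (1 \le j \le 5).
\end{equation}
As variables for $R$ we take bases of
$$L_1, \ L_0, \ y_1(F_2), \ y_1(F_1), \ \ldots, \ y_5(F_2), \ y_5(F_1),$$
in this order. Then $D$ is triangular and quadratic. Let $\pi: R \to A$ be the homomorphism which is the identity on $L_0$ and sends all the other variables to zero.

The ring $R$ carries two gradings. For the first, which we call the \emph{level}, $L_0$ and $L_1$ have level $1$ and each $y_j(F)$ has level $2$. A polynomial of level $n$ has degree at most $n$, and on $A$ the level is the degree. For the second, the \emph{weight}, $L_i$ has weight $i$ and $y_j(F_i)$ has weight $i - j$. By \eqref{equation-D}, $D$ preserves the level and raises the weight by one.

\subsection*{Vanishing of the obstruction}

Let $I \subseteq R$ be the ideal generated by $y_0(F), \ldots, y_5(F)$. It is homogeneous for both gradings and stable under $D$. We have $R/I = A \oplus M$, with $A$ in weight $0$ and $M$ in weight $1$, and the derivation induced by $D$ is $(f, \mu) \mapsto (0, \delta f)$.

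\begin{lem} \label{lemma-vanishing}
Every element of $I$ of weight $1$ and level $n$ is of the form $Dg$, with $g \in I$ of weight $0$ and level $n$.
\end{lem}

\begin{proof}
Consider vector spaces $W = \bigoplus_{i \in \ZZ} W_i$, graded by weight and equipped with an operator $D$ which raises the weight by one. Call $W$ \emph{full} if $D(W_0) = W_1$. Quotients, direct sums and extensions of full spaces are full. On tensor products we let $D$ act by the Leibniz rule.

We must show that the level $n$ part of $I$ is full. The level $n$ part of $I^r$ vanishes once $2r > n$, and the level $n$ part of $I^r/I^{r+1}$ is a quotient of $I^r/I^{r+1}$. It is therefore enough to show that $I^r/I^{r+1}$ is full for every $r \ge 1$.

Let $E$ have basis $e_0, \ldots, e_5$, where $e_j$ has weight $-j$, $De_0 = 0$ and $De_j = e_{j-1}$ for $j \ge 1$. By \eqref{equation-D}, the map $F \otimes E \to I$, $\varphi \otimes e_j \mapsto y_j(\varphi)$, respects weights and commutes with $D$. Its image generates $I$, so multiplication gives a surjection
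$$E^{\otimes r} \otimes C \longrightarrow I^r/I^{r+1}, \qquad C = F^{\otimes r} \otimes R/I,$$
with the same two properties. The weights of $C$ lie between $r$ and $2r+1$. The subspaces $\bigoplus_{i \ge c} C_i$ form a finite $D$-stable filtration of $C$, and $D$ is zero on the successive quotients. Hence $E^{\otimes r} \otimes C$ has a finite filtration whose quotients are direct sums of copies of $E^{\otimes r}$, with the weights increased by some $c \le 2r + 1$. It remains to see that
\begin{equation} \label{equation-raising}
D: (E^{\otimes r})_{-c} \longrightarrow (E^{\otimes r})_{1-c}
\end{equation}
is surjective whenever $c \le 2r+1$.

The space $E$ is the irreducible six dimensional representation of $\mathfrak{sl}_2$, with $D$ as the raising operator and with the standard semisimple element $h$ acting on $e_j$ by $5 - 2j$. So $(E^{\otimes r})_i$ is the eigenspace of $h$ for the eigenvalue $5r + 2i$. For $i = 1-c$, this eigenvalue is
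$$5r + 2 - 2c \ \ge \ 5r + 2 - 2(2r+1) \ = \ r \ > \ 0.$$
In a finite dimensional representation of $\mathfrak{sl}_2$, every eigenspace of $h$ with positive eigenvalue lies in the image of the raising operator. Thus \eqref{equation-raising} is surjective.
\end{proof}

\begin{prop} \label{proposition-lifting}
We have $\pi(R^D) = \ker \delta$. More precisely, every homogeneous element of $\ker \delta$ of degree $n$ is the image of an invariant of degree at most $n$.
\end{prop}

\begin{proof}
The image in $R/I = A \oplus M$ of an invariant $f$ has first component $\pi(f)$, so $\delta(\pi(f)) = 0$. Conversely, let $f \in \ker \delta$ be homogeneous of degree $n$. As an element of $R$, it has weight $0$ and level $n$. Then $Df$ has weight $1$ and level $n$, and it lies in $I$ because $\delta f = 0$. Lemma \ref{lemma-vanishing} gives $g \in I$ of level $n$ with $Dg = Df$. The invariant $f - g$ has level $n$, and $\pi(f - g) = f$.
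\end{proof}

\begin{example}
Let $L_0 = \langle t, u \rangle$, $L_1 = \langle a \rangle$, $dt = a$, $du = 0$ and $F_1 = \langle ua \rangle$. Then $\ker \delta = k + u \, k[t,u]$. Writing $y_j = y_j(ua)$, the elements $tu$ and $t^2 u$ lift to the invariants $tu - y_1$ and $t^2 u - 2t y_1 + 2 a y_2$. This integration by parts runs out of variables at $t^6 u$, and from then on the variables $y_j(a^2)$ absorb the remainder.
\end{example}

\begin{remark}
\begin{enumeratei}
\item The proof of Lemma \ref{lemma-vanishing} follows a classical pattern, going back to Grauert (\cite{grauert}): sections extend from a subscheme when the powers of its conormal sheaf have no first cohomology. The new variables serve to make the conormal module sufficiently positive.
\item A chain of variables ending in a monomial also appears in the counterexample of Daigle and Freudenburg to Hilbert's fourteenth problem (\cite{daigle_freudenburg}).
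\end{enumeratei}
\end{remark}

\section{Diophantine equations vs. separation} \label{section-diophantine}

We now choose $(L_0, L_1, d, F_1)$ so that the condition $\delta f = 0$ contains a prescribed differential equation. Fix $e \ge 1$ and a polynomial
$$P = \sum_{|\alpha| \le e} c_\alpha \nu^\alpha \in k[\nu_1, \ldots, \nu_m].$$

\subsection*{The linear data}

Let $L_0$ and $L_1$ have the following bases, where $\alpha \in \NN^m$:
$$\begin{array}{lllll}
L_0: & t_0, \ldots, t_m; \ & u_\alpha \ \ (|\alpha| \le e); & q_1, \ldots, q_m; \ & w; \\
L_1: & a_0, \ldots, a_m; \ & v_{\alpha, i} \ \ (|\alpha| < e, \ 1 \le i \le m); \ & v; & v'.
\end{array}$$
We set $v_{\alpha,i} = 0$ when $|\alpha| = e$. Define $d: L_0 \to L_1$ by
$$dt_i = a_i, \qquad dq_j = 0, \qquad dw = -v,$$
$$du_\alpha = c_\alpha v' + [\alpha = 0] \, v - \sum_{i \, : \, \alpha_i > 0} v_{\alpha - \epsilon_i, i}.$$
Let $F_1$ have as a basis the following elements, where $1 \le i, j \le m$ and $|\alpha| \le e$:
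\begin{gather}
u_\alpha a_i - t_i v_{\alpha, i}, \qquad q_j a_i - [i = j] \, (t_i - t_0) v, \label{equation-relations} \\
u_\alpha a_0, \qquad q_j a_0, \qquad w a_0. \label{equation-relations-zero}
\end{gather}
Let $\delta: A \to M$ be the associated derivation, and let $p \in \Spec A$ be the point at which $t_0 = w = 1$ and all other coordinates vanish.

Give the $t_i$ and $a_i$ \emph{order} $0$, and all the remaining basis vectors order $1$. Then $d$ preserves the order and $F_1$ is homogeneous of order $1$. So $A$ and $M$ are graded by order as well as by degree, and $\delta$ respects both gradings. Put $T = k[t_0, \ldots, t_m]$, $\partial_i = \partial / \partial t_i$ and $\theta_i = t_i \partial_i$.

The order $0$ part of $M$ is the free $T$-module on $a_0, \ldots, a_m$. In order $1$, each of the relations \eqref{equation-relations} and \eqref{equation-relations-zero} eliminates a different free generator, namely its first term. Hence the order $1$ part of $M$ is the free $T$-module on
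$$w a_1, \ldots, w a_m; \qquad v_{\alpha, i} \ \ (|\alpha| < e, \ 1 \le i \le m); \qquad v; \qquad v'.$$
An element of $A$ of order $1$ has the form
\begin{equation} \label{equation-order-one}
f = g w + \sum_\alpha f_\alpha u_\alpha + \sum_j h_j q_j, \qquad g, f_\alpha, h_j \in T.
\end{equation}
Reading off the coefficients of $\delta f$ in the above basis, we find that $\delta f = 0$ if and only if
\begin{align}
\partial_i g &= 0 && (1 \le i \le m), \label{equation-g} \\
\theta_i f_\alpha &= f_{\alpha + \epsilon_i} && (|\alpha| < e, \ 1 \le i \le m), \label{equation-theta} \\
f_0 + \textstyle\sum_{i=1}^m (t_i - t_0) \, \partial_i h_i &= g, \label{equation-value} \\
\textstyle\sum_\alpha c_\alpha f_\alpha &= 0. \label{equation-P}
\end{align}

\begin{lem} \label{lemma-root}
If $\nu \in \NN^m$ and $P(\nu) = 0$, then $\ker \delta$ contains a homogeneous element $f$ of degree $|\nu| + 1$ with $f(p) = 1$.
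\end{lem}

\begin{proof}
Let $t^\nu = t_1^{\nu_1} \cdots t_m^{\nu_m}$, and take $g = t_0^{|\nu|}$ and $f_\alpha = \nu^\alpha t^\nu$. Then \eqref{equation-g}, \eqref{equation-theta} and \eqref{equation-P} hold. The form $g - f_0$ vanishes when $t_1 = \cdots = t_m = t_0$, so
$$g - f_0 = \sum_{i=1}^m (t_i - t_0) b_i$$
with $b_i$ homogeneous of degree $|\nu| - 1$ (and $b_i = 0$ if $\nu = 0$). Choose $h_i$ homogeneous of degree $|\nu|$ with $\partial_i h_i = b_i$. Then \eqref{equation-value} holds as well, and \eqref{equation-order-one} is the required element.
\end{proof}

For the converse we must also deal with elements of higher order.

\begin{lem} \label{lemma-converse}
If $\ker \delta$ contains a homogeneous element $f$ of degree $n \ge 1$ with $f(p) \neq 0$, then $P(\nu) = 0$ for some $\nu \in \NN^m$ with $|\nu| \le n - 1$.
\end{lem}

\begin{proof}
We may assume that $f$ is homogeneous for the order too, say of order $s$. Then $f(p)$ is the coefficient of $t_0^{n-s} w^s$ in $f$. If $s = 0$, then $\delta f = \sum_{i=0}^m (\partial_i f) a_i$, so all partial derivatives of $f$ vanish. This is impossible for a nonzero form of positive degree. Thus $s \ge 1$.

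Let $M' = M / A a_0$, and let $\delta': A \to M'$ be the induced derivation. The module $M'$ is the quotient of the free module $A \otimes (L_1 / k a_0)$ by the relations \eqref{equation-relations}, in which $w$ does not occur. Therefore $\partial / \partial w$, applied to coefficients, is a well-defined operator on $M'$, and it commutes with $\delta'$. It follows that
$$f' = (\partial / \partial w)^{s-1} f$$
satisfies $\delta' f' = 0$. Now $f'$ has order $1$, and by \eqref{equation-relations-zero} the map $M \to M'$ is an isomorphism in order $1$. Hence $\delta f' = 0$.

Write $f'$ in the form \eqref{equation-order-one}. Its coefficients $g, f_\alpha, h_j$ are homogeneous of degree $n - s$, and by \eqref{equation-g},
$$g = s! \, f(p) \, t_0^{n-s} \neq 0.$$
Setting $t_1 = \cdots = t_m = t_0$ in \eqref{equation-value} shows that $f_0 \neq 0$. On the other hand, \eqref{equation-theta} and \eqref{equation-P} give
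$$P(\theta_1, \ldots, \theta_m) f_0 = 0.$$
This operator multiplies the monomial $t_0^j t^\nu$ by $P(\nu)$. So for any monomial $t_0^j t^\nu$ occurring in $f_0$, we have $P(\nu) = 0$ and $|\nu| \le n - s \le n - 1$.
\end{proof}

\begin{remark} \label{remark-char-p}
In positive characteristic the Frobenius image of every function lies in $\ker \delta$, and so Lemma \ref{lemma-converse} fails.
\end{remark}

\subsection*{Pencils of derivations}

Combining these lemmas with Section \ref{section-lifting} yields the first two theorems.

\noindent {\bf Theorem \ref{theorem-pencil}.} {\em
Let $Q \in \ZZ[\nu_1, \ldots, \nu_m]$. There exist an integer $N$, a point $p \in \ZZ^N$ and derivations $D', D''$ of $\ZZ[x_1, \ldots, x_N]$ such that the following hold for every $\lambda \in k$:
\begin{enumeratei}
\item $D_\lambda = D' + \lambda D''$ is triangular and quadratic, and the corresponding action of $\GG_a$ on $\bA^N$ fixes $0$ and $p$;
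\item some invariant separates $p$ from $0$ if and only if $Q(\nu) = \lambda$ for some $\nu \in \NN^m$; and
\item in that case, the least degree of such an invariant is $1 + \min \{ |\nu| : \nu \in \NN^m, \ Q(\nu) = \lambda \}$.
\end{enumeratei}
}

\begin{proof}
Choose $e \ge \max(1, \deg Q)$, form the above data for $P = Q - \lambda$, and let $D_\lambda$ be the derivation \eqref{equation-D} of $R$. The spaces $L_0$, $L_1$ and $F$ do not depend on $\lambda$, and so neither does $\bA^N = \Spec R$. The parameter enters only through the term $c_0 v' = (Q(0) - \lambda) v'$ of $du_0$. Using the given basis of $F_1$ and the monomial basis of $F_2$, we see that $D_\lambda = D' + \lambda D''$, where $D'$ and $D''$ have integer coefficients.

Regard $p$ as a point of $\bA^N$ by means of $\pi$. The derivation $D_\lambda$ maps each variable into $\ker \pi$, so every point of $\Spec A$ is fixed. This proves (i).

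Suppose $Q(\nu) = \lambda$. By Lemma \ref{lemma-root} and Proposition \ref{proposition-lifting}, there is an invariant of degree at most $|\nu| + 1$ with value $1$ at $p$ and value $0$ at the origin. Conversely, suppose an invariant $f$ of degree $n$ separates $p$ from $0$. Then $\pi(f) \in \ker \delta$ has degree at most $n$ and also separates them. One of its homogeneous components of positive degree is therefore nonzero at $p$, and Lemma \ref{lemma-converse} gives $\nu \in \NN^m$ with $Q(\nu) = \lambda$ and $|\nu| + 1 \le n$. This proves (ii) and (iii).
\end{proof}

\begin{example}
Take $m = e = 1$ and $Q = \nu_1$. Then $\dim L_0 = 6$, $\dim L_1 = 5$ and $\dim F = 7 + 15$, so $N = 121$. The two points are separated precisely when $\lambda \in \NN$, and the least degree needed is $\lambda + 1$. Thus the separating degree admits no bound at all in terms of the group, the dimension and the degree of the polynomials defining the action. For representations of reductive groups, such a bound holds even for generators (\cite{derksen_bounds}).
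\end{example}

\noindent {\bf Theorem \ref{theorem-main}.} {\em
There exist an integer $N$ and a pencil $D_n = D' + nD''$, $n \in \NN$, of triangular quadratic derivations of $\ZZ[x_1, \ldots, x_N]$ such that, for the corresponding actions of $\GG_a$ on $\bA^N$:
\begin{enumeratei}
\item no algorithm, given $n$, computes a finite separating set;
\item no algorithm, given $n$ and a finite set of invariants, decides whether the set is separating; and
\item no computable function of $n$ bounds the separating degree.
\end{enumeratei}
}

\begin{proof}
Let $K \subseteq \NN$ be the halting set. Choose $Q$ as in Theorem \ref{theorem-dprm} and apply Theorem \ref{theorem-pencil}. For $n \in \NN$, an invariant of $D_n$ separates $p$ from $0$ if and only if $n \in K$. The actions $\exp(sD_n)$ are computable from $n$, so Lemma \ref{lemma-reduction} applies.
\end{proof}

\begin{remark} \label{remark-main}
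The proof shows that any procedure returning finite separating sets for this one pencil would solve the halting problem. In view of Proposition \ref{proposition-oracle}, the two problems are Turing equivalent.
\end{remark}

\section{Linear representations} \label{section-linear}

A nonlinear action can often be recovered from a linear action of a larger group by passing to a slice. This is how A'Campo-Neuen (\cite{acampo}) obtained a linear version of Roberts' counterexample to Hilbert's fourteenth problem. We give a form of the argument adapted to our derivations.

Let $x$ and $y$ be columns of variables, of lengths $l$ and $r$. We consider derivations of $k[x,y]$ of the shape
\begin{equation} \label{equation-shape}
Dx = Bx, \qquad Dy = Cy + \Phi(x) x,
\end{equation}
where $B$ and $C$ are constant nilpotent matrices and $\Phi(x)$ is an $r \times l$ matrix of linear forms in $x$. The derivation \eqref{equation-D} has this shape, with $x$ a basis of $L_0 \oplus L_1$.

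Let $V$ be the vector space whose coordinates are a variable $z$, the column $x$, a column $\eta$ of length $r$ and an $r \times l$ matrix $\xi$. Let $\mathfrak{u}$ be the semidirect product of the abelian Lie algebra $\Mat_{r \times l}(k[\tau]/(\tau^{l+r}))$ with a line $k \partial$, where $\operatorname{ad} \partial$ is multiplication by $\tau$. This Lie algebra is nilpotent, and we denote by $U$ the corresponding unipotent group. Both $V$ and $U$ depend only on $l$ and $r$.

\begin{prop} \label{proposition-linear}
From a derivation $D$ as in \eqref{equation-shape}, one can compute a linear representation of $U$ on $V$ such that pullback along
$$\iota: \bA^{l+r} \to V, \qquad (x,y) \mapsto (z, x, \eta, \xi) = (1, x, y, 0),$$
maps $k[V]^U$ onto $k[x,y]^D$.
\end{prop}

\begin{proof}
Define linear derivations $\widetilde{D}$ and $E_Z$ of $k[V]$, for $Z \in \Mat_{r \times l}(k)$, by
$$\begin{array}{llll}
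\widetilde{D} z = 0, \quad & \widetilde{D} x = Bx, \quad & \widetilde{D} \eta = C \eta, \quad & \widetilde{D} \xi = C \xi - \xi B - \Phi(x), \\
E_Z z = 0, & E_Z x = 0, & E_Z \eta = Zx, \quad & E_Z \xi = zZ.
\end{array}$$
Evaluating on the coordinates, we find
$$[E_Z, E_{Z'}] = 0, \qquad [\widetilde{D}, E_Z] = E_{\kappa(Z)}, \quad \text{where } \kappa(Z) = ZB - CZ.$$
As $B$ and $C$ are nilpotent, $\kappa^{l+r} = 0$. So $\partial \mapsto \widetilde{D}$ and $\tau^j Z \mapsto E_{\kappa^j(Z)}$ define an action of $\mathfrak{u}$ on $k[V]$, which preserves the space $V^\vee$ of linear forms. The span of $z$ and the entries of $x$ is a submodule of $V^\vee$. On this submodule and on the quotient by it, every $E_Z$ is zero and $\widetilde{D}$ is nilpotent. Hence $\mathfrak{u}$ acts on $V^\vee$ by nilpotent operators. Exponentiating gives a representation of $U$, for which $k[V]^U$ is the common kernel of $\widetilde{D}$ and the $E_Z$.

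The hyperplane $Y = \{z = 1\}$ is stable under $U$. Since the action is linear and $z$ is invariant, the homogenization of an invariant on $Y$ is an invariant on $V$. Thus $k[V]^U \to k[Y]^U$ is surjective.

On $Y$, use the coordinates $x$, $\xi$ and $y = \eta - \xi x$. Then $E_Z x = 0$, $E_Z y = 0$ and $E_Z \xi = Z$, so the common kernel of the $E_Z$ on $k[Y]$ is $k[x,y]$. Moreover,
$$\widetilde{D} y = C \eta - (C \xi - \xi B - \Phi(x)) x - \xi B x = Cy + \Phi(x) x.$$
So $\widetilde{D}$ restricts to $D$ on $k[x,y]$, and $k[Y]^U = k[x,y]^D$. Finally, $\iota^*$ is the identity on $k[x,y]$.
\end{proof}

\noindent {\bf Theorem \ref{theorem-linear}.} {\em
There exist a unipotent group $U$, a finite dimensional vector space $V$ and a computable sequence of representations $\rho_n: U \to \operatorname{GL}(V)$ for which statements {\upshape (i)--(iii)} of Theorem \ref{theorem-main} hold.}

\begin{proof}
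Apply Proposition \ref{proposition-linear} to the derivations $D_n$ from the proof of Theorem \ref{theorem-main}. The integers $l$ and $r$, and hence $U$ and $V$, are independent of $n$. An invariant of the $n$th representation separates $\iota(p)$ from $\iota(0)$ if and only if an invariant of $D_n$ separates $p$ from $0$, that is, if and only if $n$ lies in the halting set. Now use Lemma \ref{lemma-reduction}.
\end{proof}

\section{Nonreductive groups} \label{section-nonreductive}

It remains to pass from $\GG_a$ to an arbitrary nonreductive group. As in \cite{popov}, we do so by inducing from a subgroup with affine quotient.

\begin{lem} \label{lemma-coset}
A nonreductive linear algebraic group $G$ contains a subgroup $H \cong \GG_a$ such that $G/H$ is affine.
\end{lem}

\begin{proof}
The unipotent radical $G_u$ of $G$ is nontrivial, so it contains a subgroup $H \cong \GG_a$. The quotient $G/G_u$ is an affine group, and $G_u/H$ is affine because it is homogeneous under a unipotent group. For closed subgroups $H_2 \subseteq H_1 \subseteq G$, affineness of $H_1/H_2$ and $G/H_1$ implies that of $G/H_2$ (see \cite[Cor. 1]{bb_homogeneous} and \cite[Section 4]{alper_easton}). The lemma follows.
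\end{proof}

Fix such a subgroup $H$, and let $o \in G/H$ be the base point. Since $H^1(G/H, \oh_{G/H}) = 0$, the $\GG_a$-torsor $G \to G/H$ has a section $\sigma$, which we may normalize so that $\sigma(o) = 1$. The morphism
$$c: G \times G/H \to H, \qquad c(g, \zeta) = \sigma(g \zeta)^{-1} \, g \, \sigma(\zeta),$$
satisfies $c(g g', \zeta) = c(g, g' \zeta) \, c(g', \zeta)$. So for any affine $H$-variety $X$, the formula
\begin{equation} \label{equation-induced}
g \cdot (\zeta, x) = (g \zeta, \, c(g, \zeta) \cdot x)
\end{equation}
defines an action of $G$ on the affine variety $G/H \times X$.

\begin{lem} \label{lemma-induced}
Pullback along the second projection identifies $k[X]^H$ with $k[G/H \times X]^G$.
\end{lem}

\begin{proof}
By \eqref{equation-induced}, the pullback of an $H$-invariant is $G$-invariant. Conversely, let $f$ be $G$-invariant. Since $\sigma(\zeta) \cdot (o, x) = (\zeta, x)$, we have $f(\zeta, x) = f(o, x)$. Since $h \cdot (o, x) = (o, h \cdot x)$ for $h \in H$, the function $f(o, -)$ is $H$-invariant.
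\end{proof}

This gives the classification stated in the introduction.

\noindent {\bf Theorem \ref{theorem-groups}.} {\em
For a linear algebraic group $G$ over $\overline{\QQ}$, the following are equivalent:
\begin{enumeratei}
\item $G$ is reductive;
\item some algorithm computes a finite separating set for every affine $G$-variety;
\item some algorithm computes a finite separating set for every smooth affine $G$-variety; and
\item some algorithm decides whether two given points of a given smooth affine $G$-variety are separated by an invariant.
\end{enumeratei}
}

\begin{proof}
For reductive $G$, there is an algorithm which computes finitely many generators of $k[X]^G$ for every affine $G$-variety $X$ (see \cite{derksen_algorithm}, \cite{dk_arbitrary}). Generators form a separating set, so (i) implies (ii). The implications from (ii) to (iii) and from (iii) to (iv) are immediate.

Suppose $G$ is not reductive, and fix $H$ and $c$ as above. Let $H \cong \GG_a$ act on $\bA^N$ through the derivation $D_n$ from the proof of Theorem \ref{theorem-main}. Then \eqref{equation-induced} is an action of $G$ on the smooth affine variety $G/H \times \bA^N$, and it can be computed from $n$. By Lemma \ref{lemma-induced}, the points $(o, p)$ and $(o, 0)$ are separated by an invariant if and only if $n$ lies in the halting set. Hence (iv) fails.
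\end{proof}
}

\end{document}
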